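\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Three-dimensional Ising ferromagnets with arbitrarily strong surface-bond disorder:
A necessary and sufficient condition for ordinary critical behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semi-infinite three-dimensional Ising ferromagnets are studied whose outer layers
carry independent random bonds with arbitrary distributions on $[0,\infty)$.
Their averaged surface magnetization is proved to agree with that of the perfect
surface up to constant factors, uniformly in temperature and in the bulk and
surface fields, if and only if their averaged local surface susceptibility is
finite at the bulk critical temperature $T_c$. For $T\ge T_c$ nothing else is
assumed. For $T<T_c$ one property of the perfect surface is taken as input: its
local susceptibility is finite and continuous at $T_c$. The exponents $\beta_1$,
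$\gamma_1$, $\delta_1$ and $\eta_\parallel$ thus keep their ordinary values all the
way to the enhancement at which the averaged susceptibility diverges. The earlier
result for $\beta_1$ required every bond to lie below the special value of the pure
system.
\end{abstract}
\maketitle

Pleimling and Selke (PS) \cite{PS98} simulated semi-infinite Ising models in
$d=3$ whose nearest-neighbour (NN) surface bonds are strong or weak at random.
At the ordinary transition they recovered the exponent
$\beta_1^{\text{ord}}\simeq0.8$ of the perfect surface. Diehl \cite{Die98} gave a
rigorous reason for such robustness. Let $J$ be the bulk coupling. By the
Griffiths-Kelly-Sherman (GKS) inequalities \cite{GKS}, a surface with couplings
between $r^<J$ and $r^>J$ is enclosed between two homogeneous ones. Suppose that
every homogeneous surface with coupling $rJ$ below the special value
$r_cJ\simeq1.50\,J$ has the exponent $\beta_1^{\text{ord}}$. Then the exponent
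$\beta_1^{\text{dis}}$ of the disordered surface equals $\beta_1^{\text{ord}}$
whenever $r^><r_c$. For $r^>>r_c$ this argument yields only
$0\le\beta_1^{\text{dis}}\le\beta_1^{\text{ord}}$.

The restriction $r^><r_c$ excludes all unbounded distributions. It also excludes
the one simulated by PS, whose strong bonds equal $(20/11)J$ already at mean
coupling $J$. The Harris-type criterion of Diehl and N\"usser \cite{DN90} suggests
that ordinary behaviour persists up to the special transition of the {\em impure}
system, but it is only a perturbative test of stability. For homogeneous surfaces,
Fr\"ohlich and Pfister \cite{FP87} showed that a finite surface susceptibility
implies exponential decay of correlations when $T>T_c$. Ge, Li, Mei and Xia
\cite{GLMX} recently proved sharpness of the surface transition and exponential
decay off the transition lines. These theorems do not determine the behaviour as
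$T\to T_c$. To my knowledge, even the independence of $\beta_1$ from $r$ along the
whole ordinary line, supposed above, has not been derived.

In this note I replace the bound on the individual bonds by a condition that is
both necessary and sufficient: the averaged local surface susceptibility must be
finite at $T_c$. Under this condition the entire surface equation of state will be
compared with that of a single reference system, the perfect surface with $r=1$.

Write the sites of the simple cubic lattice as $i=(x,z)$, with
$x\in\mathbb Z^2$, and let $|x|$ be the maximum norm. The {\em perfect} system
occupies $z\ge1$ and has all NN couplings equal to $J$. The {\em impure} system has
$D\ge1$ additional layers $z=0,\dots,1-D$, which form the surface region $\Sigma$.
Each NN bond $b$ with at least one end in $\Sigma$ has coupling $r_bJ$. The
$r_b\in[0,\infty)$ are independent, and their distributions are invariant under
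translations in $x$. We require only that no bond perpendicular to the surface
vanishes almost surely. The model of \cite{PS98,Die98} has $D=1$ and $r_b=1$ on the
perpendicular bonds. Disorder averages are denoted by a bar.

Let $K=J/k_BT$, with bulk critical value $K_c$. In units of $k_BT$, a field
$h\ge0$ acts on all spins, and an additional field $h_1\ge0$ on those in $\Sigma$.
Thermal averages are limits over boxes $\{|x|\le n,\ z\le n\}$ with $+$ boundary
conditions on the faces inside the crystal. We write $m(i)=\langle s_i\rangle$ for
the impure system, and $\overline{m_1}(K,h,h_1)=\overline{m(i)}$ for any fixed
$i\in\Sigma$. A superscript $0$ refers to the perfect system, and
$m_1(K,h)=m^0(x,1)$.

Let $G(i,j;K)$ be the zero-field pair correlation of the impure system, obtained
with {\em free} boundary conditions, and put
\begin{align}
\Gamma(x;K)&=\sum_{z,z'\le0}\overline{G[(0,z),(x,z');K]}\,,\nonumber\\
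\overline{\chi_{11}}(K)&=\sum_x\Gamma(x;K)\,.
\end{align}
By monotone convergence, $\overline{\chi_{11}}(K_c)$ is the limit of
$\overline{\chi_{11}}(K)$ as $T$ decreases to $T_c$. Our condition is
\begin{equation}\label{fin}
\overline{\chi_{11}}(K_c)<\infty\,.
\end{equation}
For the perfect system in zero field define
\begin{equation}
\chi(x;K)=\langle s_{(0,1)};s_{(x,1)}\rangle^0,\quad
\chi_{11}(K)=\sum_x\chi(x;K)\,,
\end{equation}
where $\langle s;s'\rangle=\langle ss'\rangle-\langle s\rangle\langle s'\rangle$.
Below $T_c$, and only there, we shall need the input
\begin{equation}\label{inp}
\lim_{K\downarrow K_c}\chi_{11}(K)=\chi_{11}(K_c)<\infty\,.
\end{equation}
This is standard in the theory of the ordinary transition, where $\chi_{11}$ has a
cusp $\sim|K-K_c|^{-\gamma_{11}}$ with $\gamma_{11}\simeq-0.33$ \cite{Die86,PS98}.
Like the power laws assumed in \cite{Die98}, it has not been proved. It involves
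neither disorder nor surface enhancement.

The main result is the following.

{\em If (\ref{fin}) holds, there are constants $0<c\le C<\infty$ such that
\begin{equation}\label{main}
c\,[m_1(K,h)+h_1]\le\overline{m_1}(K,h,h_1)\le C\,[m_1(K,h)+h_1]
\end{equation}
for all $h\ge0$, $0\le h_1\le1$ and $K_c/2\le K\le K_c$. If (\ref{inp}) holds as
well, then (\ref{main}) extends to $K\le K_c+\epsilon$ for some $\epsilon>0$.
Conversely, if the upper bound in (\ref{main}) holds at $K=K_c$, $h=0$ for all
$i\in\Sigma$, then (\ref{fin}) holds.}

We first collect some facts about ferromagnets in non-negative fields. By GKS,
averages of products of spins are non-negative and non-decreasing in all couplings
and fields. In the $+$ state they are decreasing limits of continuous
non-decreasing functions of the couplings, and hence right-continuous in them. By
the Griffiths-Hurst-Sherman (GHS) inequality \cite{GHS}, $\langle s_i;s_j\rangle$ is
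non-increasing in all fields. A $+$ boundary acts as a field, so
$\langle s_i;s_j\rangle\le G(i,j;K)$. For the same reason, a truncated correlation
in a box is at most its infinite-volume value in zero field.

The bulk magnetization vanishes at $K_c$ \cite{ADS}, so GKS gives $m_1(K_c,0)=0$.
It follows that $\chi(x;K_c)$ equals the free-boundary pair correlation of the
perfect system, and that
\begin{equation}\label{mono}
\chi(x;K)\le\chi(x;K_c)\qquad\text{for }K\le K_c\,.
\end{equation}

Next, let fields $k_u\ge0$ be added to fields $a_u\ge0$ in a finite ferromagnet.
For any site $o$,
\begin{equation}\label{tan}
\langle s_o\rangle_{a+k}\le\langle s_o\rangle_a
+\sum_u\tanh k_u\,\langle s_o;s_u\rangle_a\,.
\end{equation}
Indeed, switching on one field $k_u$ raises $\langle s_o\rangle$ by
$t\langle s_o;s_u\rangle/(1+t\langle s_u\rangle)$, where $t=\tanh k_u$. Do this
site by site and use GHS. In particular, when $\chi_{11}$ is bounded, the perfect
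surface in a field $h_1$ itself obeys bounds of the form (\ref{main}).

The lower bound in (\ref{main}) is elementary. Delete all bonds and fields of
$\Sigma$ except the perpendicular chain of bonds that joins $i$ to the layer $z=1$.
By GKS and independence, $\overline{m(i)}\ge c_0\,m_1(K,h)$ for $K\ge K_c/2$. Here
$c_0>0$ is the product of $\overline{\tanh(K_cr_b/2)}$ over the $D$ perpendicular
bonds of a column. Since also $m(i)\ge\tanh h_1$, the lower bound follows. Keeping
two chains gives
\begin{equation}\label{low}
\Gamma(x;K_c)\ge c_0^2\,\chi(x;K_c)\qquad(x\ne0)\,,
\end{equation}
so (\ref{fin}) implies $\chi_{11}(K_c)<\infty$.

The upper bound rests on an inequality of Simon-Lieb type \cite{SL}, used as a
finite-size criterion in the manner of \cite{DT16}; for earlier criteria in quenched
ferromagnets see \cite{CCFS}. Two obstacles arise. The factors in such an inequality
depend on the same random bonds. Moreover, below $T_c$ the full correlations are not
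summable, while the truncated ones are not monotone in the couplings. We shall
therefore use full correlations of the impure system at intermediate distances, and
truncated correlations of the perfect system at large distances.

Allow arbitrary non-random fields $h_i\ge0$, and put
\begin{align}
M(x)&=\max_{z\le0}\overline{m(x,z)}\,,\nonumber\\
\phi(x)&=m^0(x,1)+\sum_{z\le0}\tanh h_{(x,z)}\,.
\end{align}
For integers $0\le L<R$ define
\begin{equation}
Q(y)=\begin{cases}
0&|y|\le L,\\
\Gamma(y;K)&L<|y|\le R,\\
\sum_{|w|\le L}\chi(y-w;K)&|y|>R.
\end{cases}
\end{equation}
We claim that, whenever $\chi_{11}(K)<\infty$,
\begin{equation}\label{key}
M(x)\le\sum_{|y|\le L}\phi(x+y)+\sum_yQ(y)\,M(x+y)\,.
\end{equation}

To prove this, fix $i=(x,z)\in\Sigma$ and work in a box with $n>|x|+R$. Let $B$ and
$A$ consist of the sites $(x+y,z')\in\Sigma$ with $|y|\le L$ and $L<|y|\le R$,
respectively. Represent the fields and the $+$ boundary by bonds to a ghost spin
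$s_g$, so that $m(i)=\langle s_is_g\rangle$. Let $m^A$ and $m^{A\cup B}$ be the
magnetizations after all bonds touching $A$ or $A\cup B$ have been removed. The
proof has three steps.

The first step removes $A$ by means of the walk expansion of \cite{Aiz82,DT16}. Let
$E$ be the set of bonds, $t_b$ the hyperbolic tangent of the reduced coupling of
$b$, and $s_b$ the product of the two spins of $b$. For $F\subset E$ put
$t^F=\prod_{b\in F}t_b$, and let $\partial F$ be the set of sites of odd degree in
$F$. Then
\[
m(i)=\frac1{Z(E)}\sum_{\partial F=\{i,g\}}t^F,\qquad
Z(E)=\sum_{\partial F=\emptyset}t^F .
\]
Fix an order of the bonds at each site. Given $F$, start at $i$. At the current
site, examine the bonds not yet examined, in order, until one in $F$ is found, and
cross it. Stop on first reaching $A\cup\{g\}$. By parity the walk cannot get stuck
earlier. The resulting walk $\gamma$, with end point $v(\gamma)$, determines the
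set $\tilde\gamma\supset\gamma$ of examined bonds. It arises from $F$ exactly when
$F\cap\tilde\gamma=\gamma$. Summing over the remaining bonds gives
\begin{equation}\label{walk}
m(i)=\sum_\gamma\rho(\gamma)\,
\langle s_{v(\gamma)}s_g\rangle_{E\setminus\tilde\gamma}\,,
\end{equation}
where
\[
\rho(\gamma)=t^\gamma\,\frac{Z(E\setminus\tilde\gamma)}{Z(E)}
=\frac{t^\gamma}{\big\langle\prod_{b\in\tilde\gamma}(1+t_bs_b)
\big\rangle_{E\setminus\tilde\gamma}}\,.
\]
Expanding the product and applying GKS, we see that $\rho(\gamma)$ is
{\em non-increasing} in every $t_b$ with $b\notin\gamma$.

A walk ending at $g$ uses no bond touching $A$. Setting these couplings to zero can
only raise its weight, so by (\ref{walk}) such walks contribute at most $m^A(i)$. A
walk ending at $v\in A$ uses no ghost bond, and we may likewise set those couplings
to zero. The sets $\gamma\cup F'$, with $F'\subset E\setminus\tilde\gamma$ and
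$\partial F'=\emptyset$, have odd sites $\{i,v\}$. They are all distinct, since the
exploration recovers $\gamma$ from them. Hence
\begin{equation}\label{rhosum}
\sum_{\gamma:\,v(\gamma)=v}\rho(\gamma)\le G(i,v;K)\,.
\end{equation}

We now average over the disorder. Fix $\gamma$ ending at $v\in A$, and condition on
the couplings in $\tilde\gamma$. The factor
$\langle s_vs_g\rangle_{E\setminus\tilde\gamma}$ does not depend on these. It is
non-decreasing in the remaining couplings, whereas $\rho(\gamma)$ is non-increasing
in them. Harris's inequality \cite{Har60} states that oppositely monotone functions
of independent variables have non-positive covariance. Together with GKS it gives
\[
\overline{\rho(\gamma)\langle s_vs_g\rangle_{E\setminus\tilde\gamma}}
\le\overline{\rho(\gamma)}\;\overline{m(v)}\,.
\]
Thus the correlation between the two factors has the favourable sign, and
(\ref{walk}) and (\ref{rhosum}) yield
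\begin{equation}\label{one}
\overline{m(i)}\le\overline{m^A(i)}
+\sum_{v\in A}\overline{G(i,v;K)}\;\overline{m(v)}\,.
\end{equation}

The second step removes $B$. With $A$ absent, make all bonds within $B$ infinitely
strong. This merges $B$ into one spin $s_*$, and
$m^A(i)\le\langle s_*s_g\rangle$ by GKS. The spin $s_*$ is coupled only to the
sites $(x+y,1)$ with $|y|\le L$, and to $g$ with strength $\sum_{j\in B}h_j$. By
spin-flip symmetry, $\langle s_*s_g\rangle$ is the mean of $s_g$ when $s_*$ is held
at $+1$. The bonds of $s_*$ then act as fields on a system that otherwise has none.
Apply (\ref{tan}) with $a=0$ and $o=g$. Since $\tanh$ is subadditive and at most
one,
\begin{equation}\label{two}
m^A(i)\le\sum_{|y|\le L}m^{A\cup B}(x+y,1)+\sum_{j\in B}\tanh h_j\,.
\end{equation}

The third step removes the rest of $\Sigma$. Fix a site $o=(x+w,1)$ with
$|w|\le L$. Let $f(\psi)$ be the mean of $s_o$ in the part $z\ge1$ of the box, with
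fields $\psi$ of arbitrary signs. Let $a\ge0$ denote the actual fields there,
including those from the boundary, so that $f(a)=m^0(o)$. We use the inequality of
Ding, Song and Sun \cite{DSS}: in a finite Ising ferromagnet, for any $\psi$ and
any $a'\ge0$,
\[
f(\psi+a')-f(\psi-a')\le f(a')-f(-a')\,.
\]
As $f$ is odd, this can be written as
\begin{equation}\label{dss}
\tfrac12\,[f(a'+\psi)+f(a'-\psi)]\le f(a')\,.
\end{equation}

In the system without $A\cup B$, condition on the spins of $\Sigma$. The spin at
$(x+y,0)$, $|y|>R$, exerts a field $k_ys_{(x+y,0)}$ on the site $(x+y,1)$, where
$k_y\ge0$ is the reduced coupling of the bond between them. Thus $m^{A\cup B}(o)$
is the thermal mean of $f(a+ks)$.

To evaluate this mean, use the Edwards-Sokal representation \cite{ES}. Given the
random clusters, the spins in the cluster of $g$ equal $+1$, and the other clusters
have independent symmetric signs. Let $Y$ be the set of $y$ for which $(x+y,0)$ lies
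in the cluster of $g$. The probability that $y\in Y$ is
$m^{A\cup B}(x+y,0)\le m(x+y,0)$. Given the clusters, we have
$a+ks=a'+\psi$, where $a'=a+k1_Y\ge0$ and $\psi$ has a symmetric distribution. By
(\ref{dss}), the conditional mean of $f$ is at most $f(a')$. By (\ref{tan}) and
GHS, this is at most $m^0(o)+\sum_{y\in Y}\chi(y-w;K)$. Therefore
\begin{equation}\label{three}
m^{A\cup B}(o)\le m^0(o)+\sum_{|y|>R}\chi(y-w;K)\,m(x+y,0)\,,
\end{equation}
the sum being restricted to the box.

The coefficients in (\ref{three}) are not random. Insert (\ref{three}) into
(\ref{two}), average, and use (\ref{one}). Letting $n\to\infty$ by dominated
convergence and maximizing over $z$ proves (\ref{key}).

We can now establish the upper bound in (\ref{main}). With $N=(2L+1)^2$, the sum
$\sum_yQ(y)$ is at most
\begin{equation}\label{q}
q(K)=\sum_{L<|y|\le R}\Gamma(y;K)+N\sum_{|y|>R-L}\chi(y;K)\,.
\end{equation}
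Assume (\ref{fin}). First choose $L$ so that
$\sum_{|y|>L}\Gamma(y;K_c)\le1/8$. Then, using $\chi_{11}(K_c)<\infty$, choose $R$
so that the second term of $q(K_c)$ is at most $1/8$. By GKS and (\ref{mono}),
$q(K)\le1/4$ for all $K\le K_c$.

For the uniform fields $h$ and $h_1$, the quantity $M\le1$ does not depend on $x$.
Since $m_1\ge\tanh h$, we have $\phi\le(D+1)(m_1+h_1)$. Whenever $q(K)\le1/2$, the
inequality (\ref{key}) therefore gives
\begin{equation}\label{up}
M\le2N(D+1)\,[m_1(K,h)+h_1]\,.
\end{equation}
This settles the case $K\le K_c$.

Consider next $K>K_c$. By (\ref{up}), the spontaneous magnetization in $\Sigma$
vanishes almost surely at $K_c$. At that point, for $i,j\in\Sigma$, the zero-field
$+$ state satisfies
$\langle s_is_j\rangle=\langle s_i;s_j\rangle\le G(i,j;K_c)$. At every $K$ we have
$G(i,j;K)\le\langle s_is_j\rangle$, and the right-hand side is right-continuous.
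Hence $\Gamma(y;K)\to\Gamma(y;K_c)$ as $K\downarrow K_c$, and the first sum in
(\ref{q}), being finite, converges to its critical value. Each $\chi(y;K)$ is also
right-continuous. The second sum in (\ref{q}) is $\chi_{11}(K)$ minus finitely many
such terms, so it converges by (\ref{inp}). Thus $q(K)\le1/2$ for
$K\le K_c+\epsilon$, and (\ref{up}) holds there too.

For the converse, take $K=K_c$ and $h=0$. Replacing the $+$ state by a finite box
with free boundary conditions only lowers $m(i)$. Divide the upper bound in
(\ref{main}) by $h_1$ and let $h_1\to0$. The sum over $j\in\Sigma$ of the averaged
correlations of $s_i$ and $s_j$ in the box is then at most $C$. Enlarging the box
and summing over the $D$ layers gives $\overline{\chi_{11}}(K_c)\le DC$. This
completes the proof.

Let us turn to the exponents, assuming (\ref{fin}). At $h=h_1=0$, the bounds
(\ref{main}) show that $\overline{m_1}/m_1$ stays between two positive constants as
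$T\uparrow T_c$. If the perfect surface obeys (\ref{inp}) and has an exponent
$\beta_1^{\text{ord}}=\lim\ln m_1/\ln(K-K_c)$, then $\beta_1^{\text{dis}}$ exists
and
\begin{equation}\label{beta}
\beta_1^{\text{dis}}=\beta_1^{\text{ord}}\,.
\end{equation}
The disorder cannot produce logarithmic factors either.

The same exponent governs almost every sample, provided the perpendicular couplings
are almost surely positive. The chain argument bounds $m(i)/m_1$ from below by a
positive random constant. At $K=K_c+2^{-\ell}$, Markov's inequality shows that
$m(i)>\ell^2m_1$ has probability at most $C/\ell^2$. By the Borel-Cantelli lemma
this occurs for only finitely many $\ell$, and monotonicity in $K$ covers the
intermediate temperatures.

Three further exponents do not require (\ref{inp}). Setting $K=K_c$ and $h_1=0$ in
(\ref{main}) shows that the critical isotherm has the exponent $\delta_1$ of the
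perfect surface. For $K<K_c$, dividing by $h$ and letting $h\to0$ shows that the
layer susceptibility has its exponent $\gamma_1$. In each case existence of the
exponent for the perfect surface implies existence for the impure one.

For $\eta_\parallel$, suppose that $\chi(x;K_c)$ lies between constant multiples of
$|x|^{-p}$, where $p=1+\eta_\parallel$. At $K_c$, apply a unit field at a single
site $j\in\Sigma$ and none elsewhere. Then $m(i)\ge G(i,j;K_c)\tanh1$, and $\phi$
vanishes outside the column of $j$. We have $Q(y)\le\text{const}\,|y|^{-p}$ and
$\sum_yQ(y)\le1/2$. Among $\ell$ steps adding up to $y$, one has length at least
$|y|/\ell$, so the convolution powers of $Q$ obey
\[
Q^{*\ell}(y)\le\text{const}\;\ell^{1+p}\,2^{-\ell}\,|y|^{-p}\,.
\]
Iterating (\ref{key}) and summing over $\ell$ gives
$\Gamma(x;K_c)\le\text{const}\,|x|^{-p}$. The matching lower bound is (\ref{low}).

The boundary of the region (\ref{fin}) is marked by a true divergence. Multiply the
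couplings within the layers of $\Sigma$ by $\lambda$. If (\ref{fin}) holds at some
$\lambda$, the right-continuity argument above, applied to $\lambda$ at fixed $K_c$,
shows that $q\le1/2$ for slightly larger $\lambda$. By (\ref{up}) and the converse,
(\ref{fin}) persists. The admissible values thus form an interval $[0,\lambda_c)$.
If $0<\lambda_c<\infty$, monotone convergence shows that
$\overline{\chi_{11}}(K_c)\to\infty$ as $\lambda\uparrow\lambda_c$. This divergence
is the usual signature of the special transition \cite{Die86}. For a homogeneous
surface with $D=1$, denote the corresponding value of $r$ by $r_\chi$; in the
standard phase diagram $r_\chi=r_c$. Given (\ref{inp}), our result shows that the
power law for $r=1$ carries over, up to constants, to every $r<r_\chi$. This is the
universality that was assumed in \cite{Die98}.

An explicit sufficient condition for (\ref{fin}) follows from a known concavity
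argument \cite{FG75}. Take the model of \cite{PS98,Die98}, with identically
distributed surface bonds. As a function of a single $t_b$, any spin correlation has
the form $(\alpha+\alpha't_b)/(1+\kappa t_b)$, with $\kappa\ge0$ and
$\alpha'\ge\alpha\kappa$ by GKS. It is therefore concave. Jensen's inequality,
applied bond by bond, bounds its average by its value for the homogeneous surface
with $r=r_{\text{eff}}(K)$, where
\begin{equation}\label{eff}
\tanh(Kr_{\text{eff}})=\overline{\tanh(Kr_b)}\,.
\end{equation}
So (\ref{fin}) holds if $r_{\text{eff}}(K_c)<r_\chi$.

If one adopts the input of \cite{Die98} in place of (\ref{inp}), the same bound and
the continuity of $r_{\text{eff}}$ give (\ref{beta}) for
$r_{\text{eff}}(K_c)<r_c$. This contains the case $r^><r_c$. It also contains every
non-degenerate distribution of mean $\bar r\le r_c$, because $\tanh$ is strictly
concave. For $\bar r\le1$ no input is needed, since then
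$m_1\tanh K\le\overline{m_1}\le m_1$ at $h_1=0$; this covers the simulation of PS at
$\bar r=1$. For their distribution, $r_{\text{eff}}(K_c)<r_c$ amounts to
$\bar r\lesssim1.63$, while they locate the special point at $\bar r=1.70\pm0.1$.
Unlike this explicit condition, (\ref{fin}) leaves no gap below the divergence of
$\overline{\chi_{11}}$.

Terraces and disorder may also be combined. Start from a distribution satisfying
(\ref{fin}), and weaken or delete bonds touching $\Sigma$ by any rule, possibly one
that depends on the disorder. By GKS the upper bound in (\ref{main}) survives. The
lower bound survives at every site still joined to the layer $z=1$ by a
perpendicular chain whose couplings are bounded away from zero. Hence (\ref{beta})
holds at such sites for steps, islands and vacancies of any shape within the $D$
layers.

The proof applies unchanged in all dimensions $d\ge3$. In $d=2$, condition
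(\ref{fin}) fails because $\chi_{11}$ diverges logarithmically. There, however, all
homogeneous surfaces with finite $r$ have $\beta_1=1/2$ \cite{AY73}. The comparison
(\ref{eff}) then gives $\beta_1^{\text{dis}}=1/2$ for every distribution of the
surface bonds on $[0,\infty)$.

Three points remain open in $d=3$. The first is a proof of the property (\ref{inp})
of the perfect surface, including the finiteness of $\chi_{11}(K_c)$. The second is
a proof that surface order at $T_c$ sets in exactly where $\overline{\chi_{11}}$
diverges; this identification was not used in deriving (\ref{main}). The third is
the effect of disorder at the special transition itself, about which the present
argument says nothing.

\end{document}
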